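\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmL}{Theorem L}
\newtheorem*{thmGS}{Theorem GS}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}

\title{Undecidability of Landau's problem in degree two and integrality of $q$-factorial ratios}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that no algorithm decides whether a ratio of factorials, whose arguments are polynomials of degree at most two in a single variable, takes only integer values. The integrality problem is also undecidable for one-parameter families of hypergeometric sequences. In contrast, we show that the $q$-analog of the first problem is decidable. Thus the classical problem and its $q$-analog, which are equivalent in Landau's setting, differ in degree two.
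\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\N:=\{0,1,\ldots\}$. Consider tuples $\mathbf P=(P_1,\ldots,P_v)$ and $\mathbf R=(R_1,\ldots,R_w)$ of polynomials in $\Z[n]$ that are non-negative on $\N$. They define a \emph{factorial ratio} and its $q$-analog:
$$
Q_{\mathbf P,\mathbf R}(n):=\frac{P_1(n)!\cdots P_v(n)!}{R_1(n)!\cdots R_w(n)!}\,,\qquad
Q_{\mathbf P,\mathbf R}(q;n):=\frac{[P_1(n)]!_q\cdots [P_v(n)]!_q}{[R_1(n)]!_q\cdots [R_w(n)]!_q}\,,
$$
where $[m]!_q:=\prod_{i=1}^m(1-q^i)/(1-q)$. We call \emph{Landau's problem} the question of whether $Q_{\mathbf P,\mathbf R}(n)$ is an integer for all $n\in\N$. Landau \cite{Landau} solved it for homogeneous linear arguments. For assertion (c) below, see \cite{WZ}.

\begin{thmL}
Assume that $P_i=e_in$ and $R_j=f_jn$. The following assertions are equivalent.
\begin{itemize}
\item[(a)] $Q_{\mathbf P,\mathbf R}(n)\in\Z$ for all $n\in\N$.
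\item[(b)] $\sum_i\lfloor e_ix\rfloor-\sum_j\lfloor f_jx\rfloor\geq0$ for all $x\in[0,1]$.
\item[(c)] $Q_{\mathbf P,\mathbf R}(q;n)\in\Z[q]$ for all $n\in\N$.
\end{itemize}
\end{thmL}

Christol \cite{Christol} found a criterion of the same kind for hypergeometric sequences with rational parameters. It tells whether they become integral after multiplication by a geometric sequence. Adamczewski, Bell, Delaygue, and Jouhet \cite{ABDJ} then treated basic hypergeometric sequences. As they stress, each of these criteria is an algorithm. Further algorithms for hypergeometric series are given in \cite{CF}.

One would like to know how far such algorithms extend. Three directions suggest themselves.
\begin{itemize}
\item[(I)] One can allow non-linear arguments. This already leads to real arithmetic: by Wilson's theorem, $(n^2)!^2/(n^2+1)!$ fails to be an integer exactly when $n^2+1$ is prime.
\item[(II)] One can let the recurrence depend on a parameter and ask which members of the family are integral. Zagier's search for Ap\'ery-like sequences \cite{Zagier} is a problem of this type.
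\item[(III)] One can consider a single recurrence of higher order. Only special cases have been settled; see \cite{Matveeva}.
\end{itemize}

\subsection{Main results}\label{sec:main}

We show that there is no algorithm in directions (I) and (II). In several variables, this would follow at once from Hilbert's tenth problem, since $\frac12\binom{2m}{m}$ is an integer exactly when $m\neq0$. Our results need only one variable, or one parameter, and degree two.

\begin{thm}\label{thm:main}
Let $E\subset\{2,3,\ldots\}$ be a recursively enumerable set. There exist a prime $p$ and polynomials $A_1,\ldots,A_r\in\N[s,n]$ and $B_1,\ldots,B_r\in\N[n]$, with $\deg_nA_j\leq2$ and $\deg B_j=1$, such that for every $k\geq2$ the following assertions are equivalent.
\begin{itemize}
\item[(i)] For all $n\in\N$, the number
\begin{equation}\label{eq:ratio}
\frac1p\prod_{j=1}^r\binom{A_j(p^k,n)+B_j(n)}{B_j(n)}
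\end{equation}
is an integer.
\item[(ii)] The integer $k$ does not belong to $E$.
\end{itemize}
If $k\in E$, then \eqref{eq:ratio} fails to be an integer for infinitely many $n$.
\end{thm}

Since $1/p=(p-1)!/p!$, the sequence \eqref{eq:ratio} is a factorial ratio, and its number of factorials does not depend on $k$. Choosing $E$ non-recursive gives the following.

\begin{cor}\label{cor:main}
There exist $v$ and $w$ for which Landau's problem is undecidable for arguments of degree at most two.
\end{cor}

\begin{rem}
The degree in Theorem~\ref{thm:main} is optimal. If all the arguments have degree at most one, a finite automaton reading the digits of $n$ computes all the carries in the additions $A_j+B_j$. Assertion (i) is then decidable by Kummer's theorem.
\end{rem}

We turn to direction (II). By a \emph{binomial family} we mean a sequence of polynomials
$$
u_n(t)=c\prod_{j=1}^r\binom{a_j(t)+k_jn}{b_j+l_jn}\in\Q[t]\,,\qquad n\in\N\,,
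$$
where $c\in\Q$, where $k_j,b_j,l_j\in\N$, and where $a_j\in\Z[t]$ has degree at most two. Such a sequence is hypergeometric: it satisfies a first-order recurrence with coefficients in $\Q[t,n]$. We say that it is \emph{integral at $t_0$} if $u_n(t_0)\in\Z$ for all $n\in\N$.

\begin{thm}\label{thm:family}
Both of the following problems are undecidable.
\begin{itemize}
\item[(i)] Given a binomial family, is it integral at every $t_0\in\N$?
\item[(ii)] Given finitely many binomial families, is there $t_0\in\N$ at which all of them are integral?
\end{itemize}
\end{thm}

Interlacing finitely many P-recursive sequences effectively produces a P-recursive sequence \cite{Stanley}. Hence, for one-parameter families of P-recursive sequences, one can decide neither whether every member is integral nor whether some member is.

Our last result shows that $q$-analogs behave differently. Set $(q^r;q^s)_m:=\prod_{i=0}^{m-1}(1-q^{r+si})$.

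\begin{thm}\label{thm:q}
Assume that all the $P_i$ and $R_j$ have degree at most two. Both of the following problems are decidable.
\begin{itemize}
\item[(i)] Does $Q_{\mathbf P,\mathbf R}(q;n)$ belong to $\Z[q]$ for all $n\in\N$?
\item[(ii)] Given positive integers $r_i,s_i,t_j,u_j$, does
$$
\frac{(q^{r_1};q^{s_1})_{P_1(n)}\cdots(q^{r_v};q^{s_v})_{P_v(n)}}{(q^{t_1};q^{u_1})_{R_1(n)}\cdots(q^{t_w};q^{u_w})_{R_w(n)}}
$$
belong to $\Z[q]$ for all $n\in\N$?
\end{itemize}
\end{thm}

So in degree two, assertion (c) of Theorem~L can be tested by an algorithm, while assertion (a) cannot. The reason is that a cyclotomic valuation involves one modulus $b$. A $p$-adic valuation involves all the moduli $p,p^2,\ldots$ together, and these can record a computation.

We do not settle direction (III). In particular, our results say nothing about Christol's conjecture \cite{Christol90} that globally bounded D-finite series are diagonals. Section~\ref{sec:noparameter} exhibits an obstacle that already arises in order one.

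Several of our tools are classical. The use of Kummer's theorem to compare digits comes from work on Hilbert's tenth problem by Matiyasevich and Robinson \cite{MR}, and by Jones and Matiyasevich \cite{JM}. The closest earlier results we know, due to Sun \cite{Sun} (see also \cite{BDHMS}), express membership in a recursively enumerable set through the divisibility of a binomial coefficient. They use two unknowns, polynomials of large degree, and side conditions. The description of computations by local rules is standard \cite{vEB}, and other undecidable problems about sequences defined by digits appear in \cite{KS}. The new ingredients are Lemmas~\ref{lem:filter} and~\ref{lem:shift}. Theorem~\ref{thm:q} is a reduction to a theorem of Grunewald and Segal \cite{GS}.

\subsection{Organization of the paper}

In Section~\ref{sec:digits}, we test digits by means of binomial coefficients, and we show that a quadratic polynomial can shift the digits of $n$ by an amount that is itself encoded in $n$. Theorems~\ref{thm:main}, \ref{thm:family}, and~\ref{thm:q} are proved in Sections~\ref{sec:encoding}, \ref{sec:families}, and~\ref{sec:q}, respectively. Section~\ref{sec:examples} contains examples and an application.

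\section{Digits and binomial coefficients}\label{sec:digits}

In this section, $p$ is a prime and $d_i(A)\in\{0,\ldots,p-1\}$ is the coefficient of $p^i$ in the base-$p$ expansion of $A$.

\subsection{Carries}

For $A,B\in\N$, we write $A\perp B$ if $d_i(A)+d_i(B)\leq p-1$ for all $i$. By Lucas' theorem, $\binom AB$ is prime to $p$ if and only if $d_i(B)\leq d_i(A)$ for all $i$. By Kummer's theorem,
\begin{equation}\label{eq:kummer}
p\nmid\binom{A+B}{B}\iff A\perp B\,.
\end{equation}

\begin{lem}\label{lem:bound}
Let $m\geq1$ satisfy $m^2<p$, and set $J:=\lfloor(p-1)/m\rfloor$. Then all the digits of $n$ are at most $m$ if and only if $jn\perp n$ for $1\leq j<J$.
\end{lem}

\begin{proof}
By induction on $j$, the second condition is equivalent to $Jd_i(n)\leq p-1$ for all $i$. Since $J\geq m$, we have $Jm\leq p-1<(J+1)m\leq J(m+1)$, and the result follows.
\end{proof}

\subsection{Filters}

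Let $M\geq2$ be an integer with $2M^4<p$. Set
$$
W:=\{z\in\N:M/2<z<M\}\,,\qquad\mu:=2M^2\,,\qquad\lambda_z:=\lfloor p/z\rfloor-M-1\quad(z\in W)\,.
$$
Note that $0<\lambda_z<p$.

\begin{defn}
For $Z\subset W$ and $A,C\in\N$, the \emph{filter} $\mathcal F(A,C;Z)$ is the conjunction of the conditions $\lambda_zA\perp\mu C$, for $z\in W\setminus Z$.
\end{defn}

A filter forces the digits of $A$ to lie in $Z$, but only at the positions where $C$ has a non-zero digit.

\begin{lem}\label{lem:filter}
Assume that all the digits of $C$ are at most $M$.
\begin{itemize}
\item[(a)] Suppose that $\mathcal F(A,C;Z)$ holds. If $d_i(C)\neq0$, $d_i(A)\in W$, and $d_j(A)\leq M$ for all $j<i$, then $d_i(A)\in Z$.
\item[(b)] If $C<p^L$ and $d_i(A)\in Z$ for all $i<L$, then $\mathcal F(A,C;Z)$ holds.
\end{itemize}
\end{lem}

\begin{proof}
Since $\mu M<p$, we have $d_i(\mu C)=\mu d_i(C)$ for all $i$. In particular, positions with $d_i(C)=0$ impose no condition. Let $i$ satisfy the three hypotheses on digits in (a), set $a:=d_i(A)$, and let $z\in W$. Both assertions follow from the equivalence
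\begin{equation}\label{eq:test}
d_i(\lambda_zA)+d_i(\mu C)\geq p\iff a=z\,,
\end{equation}
which we now prove.

Let $A'$ be the remainder of $A$ modulo $p^i$, and set $c:=\lfloor\lambda_zA'/p^i\rfloor$. Then $d_i(\lambda_zA)\equiv\lambda_za+c\pmod p$. Since $A'\leq M(p^i-1)/(p-1)$, we have $0\leq c\leq M$. Write $\lambda_z=p/z-\theta$, so that $M+1\leq\theta<M+2$. The number $e:=\theta a-c$ then satisfies $1\leq e<2M^2$. Writing $a=gz+r$ with $1\leq r\leq z$, we obtain
$$
\lambda_za+c=gp+\Big(\frac{rp}z-e\Big)\,.
$$
As $p/z>2M^3>e$, the integer $rp/z-e$ lies between $0$ and $p-1$. It is therefore equal to $d_i(\lambda_zA)$.

If $r=z$, this digit exceeds $p-2M^2$. If $r<z$, it is less than $p-p/z<p-2M^3$. Since $2M^2\leq d_i(\mu C)\leq2M^3$, the left-hand side of \eqref{eq:test} holds exactly when $z$ divides $a$. For elements of $W$, this means that $a=z$.
\end{proof}

\subsection{A quadratic polynomial that shifts digits}

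Multiplication by $p^h$ shifts digits by $h$ places, but it requires a different polynomial for each $h$. The next lemma provides a single polynomial that performs every shift.

\begin{lem}\label{lem:shift}
Let $1\leq\eta\leq p-2$, and set $\xi:=\eta+1$ and
$$
f(x):=(p-1)x^2+2\xi x\,.
$$
Let $1\leq h<N$. Let $n\in\N$ have digits $d_i=d_i(n)$ such that $d_i=\xi$ for $i<h$, $d_i=\eta$ for $h\leq i<N$, and $d_N=\eta-1$. Set
\begin{equation}\label{eq:y}
y_i:=\xi^2\quad\text{for }i<2h\,,\qquad y_i:=\eta^2+2d_{i-h}\quad\text{for }i\geq2h\,.
\end{equation}
Then
$$
f(n)\equiv\sum_{i=0}^{2N}y_ip^i-p^{2N}\pmod{p^{2N+1}}\,.
$$
\end{lem}

\begin{proof}
We work in $\Z_p$. Set
$$
\nu:=\sum_{i<h}\xi p^i+\sum_{i\geq h}\eta p^i=\frac{\xi-p^h}{1-p}\,,\qquad\delta:=n-\nu=\sum_{i\geq h}(d_i-\eta)p^i\,.
$$
We have $(p-1)\nu+\xi=p^h$. Hence $f'(\nu)=2p^h$ and
$$
f(\nu)=\nu(p^h+\xi)=\frac{\xi^2-p^{2h}}{1-p}=\sum_{i\geq0}\xi^2p^i-\sum_{i\geq2h}p^i\,.
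$$
Since $\xi^2-1-2\eta=\eta^2$, it follows that $f(\nu)+f'(\nu)\delta=\sum_{i\geq0}y_ip^i$. The remaining term in the Taylor expansion of $f(n)$ is $(p-1)\delta^2$. As $\delta\equiv-p^N\pmod{p^{N+1}}$, this term is congruent to $-p^{2N}$ modulo $p^{2N+1}$.
\end{proof}

\section{Encoding computations in factorial ratios}\label{sec:encoding}

In this section, we fix a recursively enumerable set $E\subset\{2,3,\ldots\}$ and prove Theorem~\ref{thm:main}.

\subsection{Words with three local rules}

We need the following form of the usual encoding of Turing machines by tilings. The rows of the tiling are written one after another.

\begin{lem}\label{lem:words}
There exist a finite set $\Sigma$, letters $\sigma,\tau\in\Sigma$, a symbol $\eta\notin\Sigma$, and relations $H\subset\Sigma^2$ and $U,V\subset(\Sigma\cup\{\eta\})\times\Sigma$ with the following property. An integer $k\geq2$ belongs to $E$ if and only if there are $h\geq1$ and a word $x_0\cdots x_{\ell-1}$ over $\Sigma$, with $x_0=\sigma$ and $x_{\ell-1}=\tau$, such that
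\begin{equation}\label{eq:rules}
(x_{i-1},x_i)\in H\quad(0<i<\ell)\,,\qquad(x_{i-k},x_i)\in U\ \text{ and }\ (x_{i-h},x_i)\in V\quad(0\leq i<\ell)\,.
\end{equation}
Here $x_j:=\eta$ for $j<0$.
\end{lem}

\begin{proof}
Choose a deterministic Turing machine that halts on the input $1^k$ exactly when $k\in E$. We may assume that it has one tape, infinite to the right, that it never leaves this tape, and that its initial state is not a halting state. The content of a cell is either a tape symbol or a pair formed by a state and a tape symbol. Let $\Gamma$ consist of these contents and an extra symbol $\#$, called a wall. Let $\sqcup$ be the blank, and let $\star$ be the pair formed by the initial state and the symbol $1$.

There is a map $\Phi:\Gamma^3\to\Gamma$ giving the next content of a cell from the present contents of the cell and its two neighbours. We agree that walls never change, so that a head moving into a wall disappears. For $h>k$, define $(\gamma_i)_{i\geq-1}$ by
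$$
\gamma_{-1}\gamma_0\cdots\gamma_{h-1}=\#\star1^{k-1}\sqcup^{h-k-1}\#\,,\qquad\gamma_i=\Phi(\gamma_{i-h-1},\gamma_{i-h},\gamma_{i-h+1})\quad(i\geq h)\,.
$$
The blocks between consecutive walls are the successive configurations of the machine, as long as the head does not reach a wall. If it does, the later blocks contain no head. Thus $k\in E$ if and only if, for some $h>k$, some $\gamma_i$ carries a halting state.

Set $\Sigma:=\{\tau\}\cup(\Gamma^3\times\{0,1\})$ and $\sigma:=(\#,\star,1,0)$. The letter $(a,b,c,\epsilon)$ has \emph{centre} $b$ and \emph{flag} $\epsilon$. It is an \emph{input letter} if $\epsilon=0$ and $b\in\{\star,1\}$. We define the relations as follows.
\begin{itemize}
\item $H$ consists of the pairs $(x,\tau)$ where the centre of $x$ carries a halting state, and of the pairs $((a,b,c,\epsilon),(b,c,d,\epsilon'))$ subject to the following rule. If $\epsilon=0$ and $b\neq\#$, then $\epsilon'=0$ and $c\in\{1,\sqcup,\#\}$. Otherwise, $\epsilon'=1$.
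\item $U$ consists of the pairs $(\eta,x')$ where $x'$ is an input letter, and of the pairs $(x,x')\in\Sigma^2$ where $x'$ is not an input letter.
\item $V$ consists of the pairs $(\eta,x')$ where $x'$ has flag $0$, of the pairs $(x,\tau)$ with $x\in\Sigma$, and of the pairs $((a,b,c,\epsilon),x')$ where $x'$ has flag $1$ and centre $\Phi(a,b,c)$.
\end{itemize}

If $k\in E$, choose $h$ such that some $\gamma_i$ carries a halting state. Take the letters $(\gamma_{i-1},\gamma_i,\gamma_{i+1},\epsilon_i)$, with $\epsilon_i=0$ exactly when $i<h$, up to the first halting centre, and append $\tau$. This word satisfies \eqref{eq:rules}.

Conversely, consider a word as in the statement. By $H$, the letter $\tau$ occurs only at the end, and the other letters are overlapping triples of a single sequence. The letters of flag $0$ form an initial segment. Their centres carry no halting state, whereas the centre of $x_{\ell-2}$ does. So the centres in this segment are $\star$, then symbols $1$ and $\sqcup$, and finally $\#$. By $V$, the segment has length $h$. By $U$, the input letters are those of index less than $k$. Hence $h>k$ and the first $h$ centres are $\gamma_0,\ldots,\gamma_{h-1}$. By $V$ and induction, the centre of $x_i$ is $\gamma_i$ for all $i\leq\ell-2$. Thus $\gamma_{\ell-2}$ carries a halting state, and $k\in E$.
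\end{proof}

\subsection{From local rules to carries}\label{sec:conditions}

We add two more symbols $\iota$ and $\xi$, and set $m:=2|\Sigma|+6$. We identify $\Sigma\cup\{\eta,\xi,\iota\}$ with $\{m/2+1,\ldots,m\}$ in such a way that
$$
\iota=m\,,\qquad\xi=m-1\,,\qquad\eta=m-2\,,\qquad\sigma=m-3\,.
$$
All these elements are called letters. Note that $\eta$ is even and $\xi$ is odd. Set $\rho:=m^2$ and $M:=\rho(m+1)$, and fix a prime $p>2M^4$. We keep the notation $J$, $W$, and $f$ of Section~\ref{sec:digits}.

If $b$ is a letter and $0\leq y<\rho$, then $\rho b+y$ lies in $W$, and this number determines both $b$ and $y$. Define
\begin{align*}
H'&:=H\cup\{(\iota,\xi),(\xi,\xi),(\xi,\eta),(\eta,\eta),(\eta,\sigma),(\tau,0)\}\,,\\
Z_H&:=\{\rho a+b:(a,b)\in H'\}\,,\\
Z_0&:=\{\rho b+y:b\in\{\xi,\eta\},\ 0\leq y<\rho\}\,,\\
Z_U&:=Z_0\cup\{\rho b+a:(a,b)\in U\}\,,\\
Z_V&:=Z_0\cup\{\rho b+\eta^2+2a:(a,b)\in V\}\,.
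\end{align*}
Since $\eta^2+2m<\rho$, the sets $Z_H$, $Z_U$, and $Z_V$ are contained in $W$. For $k\geq2$ and $n,F\in\N$, we consider the following conditions:
\begin{itemize}
\item[(C1)] $jn\perp n$ for $1\leq j<J$;
\item[(C2)] $\mathcal F\big(\rho(pn+\iota)+n,\;pn+\iota;\;Z_H\big)$;
\item[(C3)] $\mathcal F\big((\rho+p^k)n,\;n;\;Z_U\big)$;
\item[(C4)] $\mathcal F\big(\rho n+F,\;n;\;Z_V\big)$.
\end{itemize}
Let $L(n)$ be the least $i$ such that $d_i(n)=0$.

\begin{prop}\label{prop:key}
Let $k\geq2$.
\begin{itemize}
\item[(a)] If {\rm(C1)--(C4)} hold for some $n$ and some $F\equiv f(n)\pmod{p^{L(n)}}$, then $k\in E$.
\item[(b)] If $k\in E$, there are infinitely many $n$ such that $n<p^{L(n)}$ and {\rm(C1)--(C4)} hold for every $F\in\N$ with $F\equiv f(n)\pmod{p^{L(n)}}$.
\end{itemize}
\end{prop}

\begin{proof}
Write $d_i:=d_i(n)$ and $L:=L(n)$. We first prove (a). By (C1) and Lemma~\ref{lem:bound}, we have $d_i\leq m$ for all $i$.

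The digits of $pn+\iota$ are $\iota,d_0,d_1,\ldots$, and those of $\rho(pn+\iota)+n$ are $\rho\iota+d_0,\ \rho d_0+d_1,\ldots$ By (C2) and Lemma~\ref{lem:filter}(a), each letter in the sequence $\iota,d_0,d_1,\ldots$ forms with the next term a pair of $H'$. The sequence starts with a letter and eventually vanishes. Therefore
\begin{equation}\label{eq:shape}
d_0d_1\cdots d_{L-1}=\underbrace{\xi\cdots\xi}_{h}\ \underbrace{\eta\cdots\eta}_{N-h}\ x_0\cdots x_{\ell-1}\,,
\end{equation}
where $1\leq h<N$ and $L=N+\ell$. Here the $x_i$ lie in $\Sigma$, with $x_0=\sigma$, $x_{\ell-1}=\tau$, and $(x_{i-1},x_i)\in H$ for $0<i<\ell$.

The digits of $(\rho+p^k)n$ are $\rho d_i+d_{i-k}$, where $d_j:=0$ for $j<0$. By (C3) and Lemma~\ref{lem:filter}(a), we obtain
\begin{equation}\label{eq:U}
(d_{i-k},d_i)\in U\qquad(N\leq i<L)\,.
\end{equation}

Since $d_N=\sigma=\eta-1$, Lemma~\ref{lem:shift} applies. The numbers $y_i$ in \eqref{eq:y} satisfy $1\leq y_i<\rho$. They are odd for $i<2h$ and even for $i\geq2h$. As $F\equiv f(n)\pmod{p^L}$, we have
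\begin{equation}\label{eq:digitsF}
d_i(\rho n+F)=\rho d_i+y_i\qquad(i<\min(L,2N))\,.
\end{equation}
Suppose that $2N<L$. The digit of $\rho n+F$ at position $2N$ is then $\rho d_{2N}+y_{2N}-1$, with $d_{2N}\in\Sigma$ and $y_{2N}-1$ odd. This number lies in $W\setminus Z_V$, which contradicts (C4) by Lemma~\ref{lem:filter}(a). Hence $L\leq2N$.

For $N\leq i<L$, the same lemma now gives $\rho d_i+y_i\in Z_V$. Since $d_i\in\Sigma$, the number $y_i$ is even, so that $i\geq2h$ and
\begin{equation}\label{eq:V}
(d_{i-h},d_i)\in V\qquad(N\leq i<L)\,.
\end{equation}
In \eqref{eq:U} and \eqref{eq:V}, the first entry belongs to $\Sigma\cup\{\eta\}$. If its index is less than $N$, it therefore equals $\eta$. Thus the word $x_0\cdots x_{\ell-1}$ satisfies \eqref{eq:rules}, and $k\in E$.

We now prove (b). Take $h$ and $x_0\cdots x_{\ell-1}$ from Lemma~\ref{lem:words}, and let $N\geq\max(2h,h+k,\ell)$. Set $L:=N+\ell$, and let $n<p^L$ have the digits \eqref{eq:shape}. Then (C1) holds by Lemma~\ref{lem:bound}.

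The first $L+1$ digits of $\rho(pn+\iota)+n$ lie in $Z_H$. By the choice of $N$, the rules \eqref{eq:rules} give \eqref{eq:U} and \eqref{eq:V}. So the first $L$ digits of $(\rho+p^k)n$ lie in $Z_U$. Since $L\leq2N$, Equality~\eqref{eq:digitsF} shows that the first $L$ digits of $\rho n+F$ lie in $Z_V$. Conditions (C2)--(C4) follow from Lemma~\ref{lem:filter}(b). Different values of $N$ give different integers $n$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Take $F=f(n)$. Then (C1)--(C4) form a finite list of conditions
\begin{equation}\label{eq:list}
A_j(p^k,n)\perp B_j(n)\qquad(1\leq j\leq r)\,,
\end{equation}
where the polynomials $A_j\in\N[s,n]$ and $B_j\in\N[n]$ do not depend on $k$ and have the required degrees. By \eqref{eq:kummer}, the number \eqref{eq:ratio} fails to be an integer exactly when \eqref{eq:list} holds. By Proposition~\ref{prop:key}, this happens for no $n$ if $k\notin E$, and for infinitely many $n$ if $k\in E$.\qed

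\section{Hypergeometric sequences with a parameter}\label{sec:families}

We keep the notation of Section~\ref{sec:encoding}, with $E$ non-recursive, and prove Theorem~\ref{thm:family}. The quadratic dependence on $n$ has to be transferred to the parameter.

\subsection{Integrality of every member}

For $t\in\N$, we have $f(-t)=(p-1)t^2-2\xi t\geq0$. Consider (C1)--(C4) with $F=f(-t)$, together with the condition
\begin{itemize}
\item[(C5)] $\lambda(t+n)\perp n$ for $1\leq\lambda\leq p-1$.
\end{itemize}
All these conditions have the form $A\perp B$. Here $A$ is the sum of a multiple of $n$ and a polynomial in $t$ of degree at most two, and $B$ is a polynomial in $n$ of degree one. So $1/p$ times the product of the corresponding coefficients $\binom{A+B}B$ is a binomial family $u_n(t)$, which is computable from $k$. By \eqref{eq:kummer}, $u_n(t)\notin\Z$ if and only if (C1)--(C5) hold.

\begin{proof}[Proof of Theorem~\ref{thm:family}(i)]
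It suffices to show that (C1)--(C5) hold for some $(n,t)\in\N^2$ if and only if $k\in E$.

Assume that they hold, and suppose that the $p$-adic valuation $i$ of $t+n$ is less than $L(n)$. Then $d_i(\lambda(t+n))=p-1$ for a suitable $\lambda$. Since $d_i(n)\neq0$, this contradicts (C5). Hence $p^{L(n)}$ divides $t+n$, and $f(-t)\equiv f(n)\pmod{p^{L(n)}}$. By Proposition~\ref{prop:key}(a), we have $k\in E$.

Conversely, if $k\in E$, take $n$ from Proposition~\ref{prop:key}(b) and set $t:=p^{L(n)}-n$. Then (C1)--(C4) hold. So does (C5), because $\lambda(t+n)=\lambda p^{L(n)}$ and $n<p^{L(n)}$.
\end{proof}

\begin{rem}
These families consist of sequences of the kind treated by Christol. With the Pochhammer symbol $(x)_n:=x(x+1)\cdots(x+n-1)$, we have
$$
\binom{a+b+(e+l)n}{b+ln}=\binom{a+b}{b}\frac{(a+b+1)_{(e+l)n}}{(a+1)_{en}(b+1)_{ln}}\,,\qquad(x)_{ln}=l^{ln}\prod_{i=0}^{l-1}\Big(\frac{x+i}l\Big)_n\,.
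$$
The case $b\neq0$ occurs only in (C2), where $a$ is constant. Hence
$$
u_n(t)=c\,C^n\,\frac{(\alpha_1(t))_n\cdots(\alpha_v(t))_n}{(\beta_1(t))_n\cdots(\beta_v(t))_n}\,,
$$
where $c,C\in\Q$, and where the $\alpha_i,\beta_i\in\Q[t]$ have degree at most two and are positive on $\N$.
\end{rem}

\subsection{Integrality of some member}

\begin{lem}\label{lem:dual}
Let $A,B\in\N$. Then $A\perp B$ if and only if $p$ divides $\binom A{a\nu}\binom B{(p-a)\nu}$ for all $a\in\{1,\ldots,p-1\}$ and all $\nu\geq1$.
\end{lem}

\begin{proof}
If $d_i(A)+d_i(B)\geq p$, take $a=d_i(A)$ and $\nu=p^i$. By Lucas' theorem, both binomial coefficients are prime to $p$.

Conversely, assume that both are prime to $p$, and let $i$ be the $p$-adic valuation of $\nu$. The digits $d_i(a\nu)$ and $d_i((p-a)\nu)$ are non-zero, and their sum is divisible by $p$. So their sum is $p$, and Lucas' theorem gives $d_i(A)+d_i(B)\geq p$.
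\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:family}(ii)]
With $A_j$ and $B_j$ as in \eqref{eq:list}, consider the binomial families
$$
\frac1p\binom{A_j(p^k,t)}{a(n+1)}\binom{B_j(t)}{(p-a)(n+1)}\,,\qquad1\leq j\leq r\,,\quad1\leq a\leq p-1\,.
$$
By Lemma~\ref{lem:dual}, they are all integral at $t_0$ if and only if $A_j(p^k,t_0)\perp B_j(t_0)$ for all $j$. By Proposition~\ref{prop:key}, such a $t_0\in\N$ exists if and only if $k\in E$.
\end{proof}

\section{An algorithm for the $q$-analog}\label{sec:q}

In this section, we prove Theorem~\ref{thm:q}. We use the following result of Grunewald and Segal \cite{GS}.

\begin{thmGS}
There is an algorithm that decides whether a system formed by one polynomial equation of degree at most two and finitely many linear inequalities, all with integer coefficients, has a solution in integers.
\end{thmGS}

\subsection{Step functions with quadratic arguments}

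\begin{lem}\label{lem:step}
Let $d,b_0\geq1$. For $i$ in a finite set, let $\epsilon_i\in\{\pm1\}$ and $e_i\in\Z$, and let $S_i\in\Z[n]$ have degree at most two. Set
$$
\Delta(n,b):=\sum_i\epsilon_i\left\lfloor\frac{S_i(n)+e_ib}{db}\right\rfloor\,.
$$
It is decidable whether $\Delta(n,b)\geq0$ for all $n\in\N$ and all $b\in b_0+d\N$.
\end{lem}

\begin{proof}
Set $D:=\sum_i\epsilon_iS_i$ and $\kappa_0:=\sum_i(1+|e_i|)$, so that $|\Delta(n,b)-D(n)/(db)|\leq\kappa_0$. We distinguish three cases.
\begin{itemize}
\item If $D$ is non-constant with negative leading coefficient, then $\Delta(n,b_0)<0$ for large $n$, and we are done.
\item If $D$ is constant, then $\Delta(n+db,b)=\Delta(n,b)$, because $S_i(n+db)\equiv S_i(n)\pmod{db}$.
\item Otherwise, we can compute $c\in\N$ such that $D(n)\geq n-c$ on $\N$. Then $\Delta(n,b)<0$ implies $n\leq(\kappa_0d+c)b$.
\end{itemize}
In the last two cases, it thus suffices to consider $0\leq n\leq\kappa b$, for a computable integer $\kappa$.

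Write $b=b_0+dz$ with $z\geq0$, and
\begin{equation}\label{eq:quadric}
n^2=dgb+y\,,\qquad0\leq y<db\,.
\end{equation}
If $S_i=a_in^2+a_i'n+a_i''$, then the $i$th floor in $\Delta(n,b)$ equals $a_ig+k_i$, where $k_i$ is the integer defined by
\begin{equation}\label{eq:linear}
k_idb\leq a_iy+a_i'n+a_i''+e_ib<(k_i+1)db\,.
\end{equation}
We have $|k_i|\leq|a_i|+\kappa|a_i'|+|a_i''|+|e_i|$, so there are finitely many tuples $(k_i)$ to consider. Fix one of them. The condition $\Delta(n,b)<0$ becomes $\sum_i\epsilon_i(a_ig+k_i)<0$. Together with \eqref{eq:quadric}, \eqref{eq:linear}, $z\geq0$, and $0\leq n\leq\kappa b$, it forms a system of one quadratic equation and finitely many linear inequalities in $(n,z,g,y)$. Theorem~GS applies.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:q}}

Up to sign, each ratio in the theorem is a product of integer powers of the cyclotomic polynomials $\phi_b(q)$. It lies in $\Z[q]$ if and only if all the exponents are non-negative.

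In (i), the exponent of $\phi_1$ is zero. For $b\geq2$, the exponent of $\phi_b$ is $\sum_i\lfloor P_i(n)/b\rfloor-\sum_j\lfloor R_j(n)/b\rfloor$. We apply Lemma~\ref{lem:step} with $d=1$ and $b_0=2$.

In (ii), let $d$ be the least common multiple of the $s_i$ and $u_j$. Fix $b_0\in\{1,\ldots,d\}$ and let $b\in b_0+d\N$. For $s$ dividing $d$, the exponent of $\phi_b$ in $(q^r;q^s)_P$ is the number of integers $j$ such that $r\leq bj\leq r+sP-1$ and $bj\equiv r\pmod s$. Sorting these integers modulo $d$, we find that this exponent is
$$
\sum_{\substack{0\leq j_0<d\\ b_0j_0\equiv r\ (\mathrm{mod}\ s)}}\left(\left\lfloor\frac{sP+r-1-j_0b}{db}\right\rfloor-\left\lfloor\frac{r-1-j_0b}{db}\right\rfloor\right).
$$
This is a variant of the valuation formula in \cite[Theorem~1.1]{ABDJ}. For each $b_0$, the exponent of $\phi_b$ in the whole ratio is therefore a function of the type considered in Lemma~\ref{lem:step}.\qed

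\section{Examples and applications}\label{sec:examples}

\subsection{The shift in base one hundred}

Lemma~\ref{lem:shift} does not require the base to be prime. Take the base $100$, with $\xi=3$, $\eta=2$, $h=1$, and $N=3$. For $n=4\,01\,02\,02\,03$, we find
$$
99n^2+6n=15\,92\,09\,03\,12\,06\,08\,08\,09\,09\,.
$$
Read from the right, the first two digits are $\xi^2=9$. The next four are $4+2d_{i-1}$, for the digits $2,2,1,4$ of $n$. At position $2N=6$, the expected value $4$ is replaced by $3$. This change of parity is what (C4) detects when $N$ is too small.

\subsection{Integrality without proof}

Let $T$ be a consistent, recursively axiomatized theory containing Peano arithmetic, and let $E$ be non-recursive. The set of $k$ for which $T$ proves assertion (i) of Theorem~\ref{thm:main} is recursively enumerable. It is disjoint from $E$, because $T$ can verify any counterexample. So it cannot be the whole complement of $E$. Hence there is a factorial ratio with arguments of degree at most two that takes only integer values, although $T$ does not prove this.

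\subsection{Recurrences without a parameter}\label{sec:noparameter}

Our method needs the parameter $t$ in order to run through all possible digit strings. Without it, one meets the digits of fixed algebraic numbers. Let $D$ be an integer such that $x^2+x-D$ has roots $\theta$ and $\theta'=-1-\theta$ in $\Z_3$. Consider the hypergeometric sequence
$$
u_n:=\frac1{3^{n+1}}\,\frac{(3n)!}{n!^3}\prod_{j=0}^{n-1}(j^2+j-D)=\frac13\cdot\frac{(3n)!}{3^nn!}\binom\theta n\binom{\theta'}n\,,\qquad n\geq1\,.
$$
The first expression shows that $3$ is the only possible prime in the denominators. In the second, $(3n)!/(3^nn!)$ is a $3$-adic unit, and $d_i(\theta')=2-d_i(\theta)$. By Lucas' theorem, all the $u_n$ are integers if and only if the digit $1$ never occurs in $\theta$.

To our knowledge, it is not known whether this can happen for irrational $\theta$. This is a $3$-adic form of Mahler's question on algebraic numbers in the Cantor set \cite{Mahler}. Any algorithm in direction (III) would have to answer it for each given $D$.

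\end{document}
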